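\documentclass[reqno,11pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[On the completeness theorem for first order systems]
{On the completeness of root functions \\
of non-regular boundary value problems \\
for first order systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider two-point boundary value problems for $n\times n$ first
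order systems with a summable potential matrix. A theorem of Lunyov and
Malamud gives conditions for the root functions to be complete and
minimal. These conditions involve the endpoint values of the potential
and cover non-regular and degenerate boundary conditions. We give a
short proof of this theorem in its full generality. A linear
substitution with constant coefficients and Gronwall's inequality yield
an a priori estimate on three rays, and the Phragm\'en--Lindel\"of
theorem finishes the argument. Neither asymptotic solutions of the
system nor asymptotics of the characteristic determinant are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since the work of G.D.~Birkhoff~\cite{Bir08} and
J.D.~Tamarkin~\cite{Tam28}, root functions of non-selfadjoint boundary
value problems (BVP) for ordinary differential equations have mostly been
studied by means of fundamental solutions with known asymptotics in the
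spectral parameter. Birkhoff and R.E.~Langer~\cite{BirLan23} applied this
method to BVP for first order systems. The systems treated below are
\begin{equation}\label{eq:system}
    -iB^{-1}y' + Q(x)y = \la y, \qquad x\in[0,1],
\end{equation}
where $B=\diag(b_1,\ldots,b_n)$, the numbers $b_j\in\bC\setminus\{0\}$
need not be distinct, and
$Q=(q_{jk})_{j,k=1}^n\in L^1([0,1];\bC^{n\times n})$. The boundary
conditions are
\begin{equation}\label{eq:bc}
    Cy(0)+Dy(1)=0, \qquad C,D\in\bC^{n\times n}, \quad
    \rank\begin{pmatrix}C&D\end{pmatrix}=n.
\end{equation}
Let $L$ be the corresponding operator in $\fH:=L^2([0,1];\bC^n)$. Thus
$Ly$ is the left-hand side of~\eqref{eq:system}, and $\dom(L)$ consists
of the absolutely continuous $y$ that satisfy~\eqref{eq:bc} and
$Ly\in\fH$. A \emph{system of root functions} of $L$ is obtained by
choosing a basis in each root subspace.

A number $z\in\bC$ is \emph{admissible} if none of the numbers
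$\Re(ib_jz)$ vanishes. For such $z$ put
\begin{equation*}
    J_\pm := \{j : \pm\Re(ib_jz)>0\},
\end{equation*}
let $P_\pm$ be the coordinate projections in $\bC^n$ corresponding to
$J_\pm$, and set
\begin{equation}\label{eq:omega0}
    T := CP_- + DP_+, \qquad \omega_0(z) := \det T.
\end{equation}
If $c_j$ and $d_j$ denote the columns of $C$ and $D$, then the columns of
$T$ are $c_j$ for $j\in J_-$ and $d_k$ for $k\in J_+$.
Conditions~\eqref{eq:bc} are \emph{regular}~\cite{BirLan23} if
$\omega_0(z)\ne0$ for all admissible $z$. They are \emph{weakly
regular}~\cite{MalOri12} if this holds at three admissible points
forming a triangle with the origin in its interior.

M.M.~Malamud and L.L.~Oridoroga~\cite[Theorem 1.2]{MalOri12} proved that
weak regularity implies completeness and minimality of the root
functions. The $2\times2$ Dirac system had been treated earlier by
V.A.~Marchenko~\cite[\S1.3]{Mar86}. Without weak regularity the answer
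depends on the potential, as was found for $n=2$
in~\cite{MalOri12,AgiMalOri12}. For arbitrary $n$, A.A.~Lunyov and
M.M.~Malamud~\cite{LunMal15} introduced the quantity
\begin{equation}\label{eq:omega1}
    \omega_1(z) := \sum_{j\in J_-}\sum_{k\in J_+}
    \frac{b_k\,q_{kj}(0)\det T^{c_j\to c_k}
        - b_j\,q_{jk}(1)\det T^{d_k\to d_j}}{b_k-b_j}.
\end{equation}
Here $T^{c_j\to c_k}$ is $T$ with its $j$th column replaced by $c_k$, and
$T^{d_k\to d_j}$ is $T$ with its $k$th column replaced by $d_j$. Their
main theorem~\cite[Theorem 4.1]{LunMal15} says that, under a continuity
assumption on $Q$ at $0$ and $1$, it is enough to have
$|\omega_0|+|\omega_1|\ne0$ at the three points. We restate it as
Theorem~\ref{th:main}.

The proof in~\cite{LunMal15} runs as follows. A gauge transform removes
the diagonal blocks of $Q$. The Birkhoff type solutions constructed
in~\cite{MalOri12} are then refined at the endpoints. Next, two terms of
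the asymptotics of the characteristic determinant are extracted from the
Cauchy--Binet and Laplace expansions. Finally, a general theorem, which
relies on several further steps of~\cite{MalOri12}, turns a lower bound
for this determinant into completeness.

For $n=2$, finer conditions were obtained later by
A.S.~Makin~\cite{Mak23,Mak25} and by Lunyov and Malamud~\cite{LunMal25}.
These papers also estimate the determinant and appeal to the same general
theorem. A.P.~Kosarev and A.A.~Shkalikov~\cite{KosShk21} derived
completeness for a particular non-regular $2\times2$ problem from a bound
on its Green function. That bound again comes from asymptotic expansions
of solutions (see~\cite{KosShk24} for asymptotics in the $n\times n$
case). We know of no earlier proof of the full theorem that avoids such
asymptotics.

Our aim is to show that \emph{the theorem follows from an elementary
a priori estimate},
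\begin{equation}\label{eq:apriori}
    \|y\|_\infty \le K\,\|(L-\la)y\|_\infty,
    \qquad y\in\dom(L), \quad \la=tz, \quad t\ge t_0,
\end{equation}
in which the right-hand side is allowed to be infinite. To prove it we
substitute $y=(I+\la^{-1}S)u$ with a constant matrix $S$, chosen to
cancel the block $P_+QP_-$ at $0$ and the block $P_-QP_+$ at $1$. By
Gronwall's inequality, $P_+u(0)$ and $P_-u(1)$ are then negligible. The
other boundary values, $P_-u(0)$ and $P_+u(1)$, are controlled by the
boundary conditions, because the substitution changes $\det T$ into
$\omega_0+\omega_1/\la+O(\la^{-2})$.

The individual tools are classical. The passage from resolvent bounds on
rays to completeness goes back to M.V.~Keldysh~\cite{Kel51}; see
also~\cite[Corollary XI.9.31]{DunSch63}. A substitution of the form
$I+\la^{-1}S(x)$ is the first step of formal block
diagonalization~\cite{Was65}, and the entries of our $S$ occur as
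asymptotic coefficients in~\cite[Proposition 3.2]{LunMal15}. Integrating
two groups of components from opposite endpoints is standard in the
theory of exponential dichotomies~\cite{Cop78}. The simplification comes
from two observations. One constant matrix $S$ serves both endpoints, so
that $Q$ is never differentiated. After this substitution an arbitrary
solution can be estimated directly, so that no special solutions have to
be constructed.

In Section~\ref{sec:prelim} we list the textbook facts we use and reduce
completeness to~\eqref{eq:apriori}. In Section~\ref{sec:rays} we
prove~\eqref{eq:apriori}, and in Section~\ref{sec:completeness} we deduce
the theorem. The other results of~\cite{LunMal15}, including those on the
characteristic determinant, Riesz bases and spectral synthesis, are
neither used nor reproved.

\medskip
\textbf{Notation.} We write $|\cdot|$ for the Euclidean norm in $\bC^n$
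and for the induced matrix norm, $\|\cdot\|_p$ for the $L^p$ norm on
$[0,1]$, and $(\cdot,\cdot)$ for the inner product in $\fH$. The identity
matrix is $I$. The letter $K$ stands for positive constants that may
change from line to line.

\section{Preliminaries}\label{sec:prelim}

Apart from the basic theory of linear differential equations, we need the
following four facts.
\begin{itemize}
\item[(A)] \emph{Gronwall's inequality.} Let $\varphi$, $a$, $p$ be
non-negative functions on $[0,1]$, with $\varphi$ continuous, $a$
non-decreasing and $p$ summable. If
$\varphi(x)\le a(x)+\int_0^x p(s)\varphi(s)\,ds$ for all $x$, then
$\varphi(x)\le a(x)e^{\|p\|_1}$.

\item[(B)] \emph{Lindel\"of's theorem}~\cite[Chapter III]{Koo88}. If a
quotient of two entire functions of exponential type is entire, then it
is of exponential type.

\item[(C)] \emph{The Phragm\'en--Lindel\"of
theorem}~\cite[Section 6.1]{Lev96}. An entire function of exponential
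type that is bounded on the sides of an angle of opening less than $\pi$
is bounded in that angle.

\item[(D)] \emph{Riesz theory}~\cite[Section III.6]{Kato}. Let an
operator have compact resolvent. Then each eigenvalue $\mu$ is a pole of
the resolvent, and the coefficients of the principal part at $\mu$ have
their ranges in the root subspace $\cR_\mu$. This subspace is
finite-dimensional and is the range of a bounded projection $\Pi_\mu$
that annihilates all other root subspaces.
\end{itemize}

\begin{proposition}\label{prop:general}
Let $Q\in L^1([0,1];\bC^{n\times n})$, and let $z_1,z_2,z_3$ be the
vertices of a triangle containing $0$ in its interior. Suppose that, for
some $K,t_0>0$, estimate~\eqref{eq:apriori} holds for each
$z\in\{z_1,z_2,z_3\}$. Then the system of root functions of $L$ is
complete and minimal in $\fH$.
\end{proposition}

\begin{proof}
\textbf{(i)} \emph{The resolvent.} Let $\Phi(x,\la)$ be the matrix
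solution of~\eqref{eq:system} with $\Phi(0,\la)=I$. Then
\begin{equation*}
    \Phi'=iB(\la-Q)\Phi, \qquad (\Phi^{-1})'=-i\Phi^{-1}B(\la-Q).
\end{equation*}
Both $\Phi$ and $\Phi^{-1}$ are entire in $\la$, and by~(A) their norms
do not exceed $\exp\bigl(|B|(|\la|+\|Q\|_1)\bigr)$. Every zero of
$\Delta(\la):=\det(C+D\Phi(1,\la))$ is an eigenvalue of $L$.
By~\eqref{eq:apriori} the point $t_0z_1$ is not an eigenvalue, so
$\Delta\not\equiv0$. If $\Delta(\la)\ne0$, variation of constants shows
that $R(\la):=(L-\la)^{-1}$ exists and is given by
\begin{equation}\label{eq:resolvent}
\begin{split}
    (R(\la)f)(x) &= v(x,\la)
        -\Phi(x,\la)\bigl(C+D\Phi(1,\la)\bigr)^{-1}Dv(1,\la),\\
    v(x,\la) &:= i\,\Phi(x,\la)\int_0^x\Phi^{-1}(s,\la)Bf(s)\,ds.
\end{split}
\end{equation}
This is an integral operator with a bounded kernel, so it is compact.

Its range $\dom(L)$ is dense in $\fH$. Indeed, multiplication by
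$\Phi(\cdot,0)$ is an automorphism of $\fH$. It maps the dense set
$C_0^\infty((0,1);\bC^n)$ into $\dom(L)$, because
$L(\Phi(\cdot,0)\psi)=-iB^{-1}\Phi(\cdot,0)\psi'$.

\textbf{(ii)} \emph{Completeness.} Let $g\in\fH$ be orthogonal to all
root functions. Take $f\in L^\infty([0,1];\bC^n)$ and put
$F(\la):=(R(\la)f,g)$. By~(D), all singularities of $F$ are removable.
By~\eqref{eq:resolvent} and Cramer's rule, $\Delta F$ and $\Delta$ are
entire functions of exponential type. By~(B), so is $F$.

Estimate~\eqref{eq:apriori} gives
$|F(tz_m)|\le K\|f\|_\infty\|g\|_2$ for $t\ge t_0$ and $m\in\{1,2,3\}$.
The three rays cut the plane into angles of opening less than $\pi$.
By~(C) and Liouville's theorem, $F$ is constant. Fixing $\la$ with
$\Delta(\la)\ne0$, we obtain
\begin{equation*}
    (R(\la)^2f,g)=F'(\la)=0, \qquad f\in L^\infty([0,1];\bC^n).
\end{equation*}
A bounded operator with dense range maps dense sets to dense sets. Hence
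the functions $R(\la)^2f$ are dense in $\fH$, and $g=0$.

\textbf{(iii)} \emph{Minimality.} Let $e$ belong to the chosen basis of
$\cR_\mu$. Compose the coordinate functional of $e$ on $\cR_\mu$ with
$\Pi_\mu$. The result is a bounded functional on $\fH$ that equals $1$ at
$e$ and vanishes at every other member of the system.
\end{proof}

\section{Behavior of solutions along admissible rays}\label{sec:rays}

Throughout this section $z$ is a fixed admissible number, and
\begin{equation*}
    \la=tz, \quad t>0, \qquad \kappa:=\min_j|\Re(ib_jz)|>0.
\end{equation*}
For a non-negative $p\in L^1[0,1]$ put
\begin{equation*}
    E_t[p](x):=\int_0^1 e^{-\kappa t|x-s|}\,p(s)\,ds, \qquad x\in[0,1].
\end{equation*}
In particular, $E_t[1]\le 2/(\kappa t)$. We need two standard properties
of this kernel (cf.~\cite[Lemma 3.1]{LunMal15}).

\begin{lemma}\label{lem:kernel}
Let $0\le p\in L^1[0,1]$. As $t\to\infty$, the following hold:

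(i) $E_t[p](x)=o(1)$ uniformly in $x\in[0,1]$;

(ii) $E_t[p](x_0)=o(t^{-1})$ if $p(s)\to0$ as $s\to x_0$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. The set $|s-x|\ge\delta$ contributes at most
$e^{-\kappa t\delta}\|p\|_1=o(t^{-1})$ to $E_t[p](x)$. The contribution
of the set $|s-x|<\delta$ is bounded by each of the quantities
\begin{equation*}
    \int_{|s-x|<\delta}p(s)\,ds
    \qquad\text{and}\qquad
    \frac{2}{\kappa t}\,\sup_{0<|s-x|<\delta}p(s).
\end{equation*}
As $\delta\to0$, the integral tends to zero uniformly in $x$, which
gives~(i). For $x=x_0$ the supremum tends to zero, which gives~(ii).
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $Q\in L^1([0,1];\bC^{n\times n})$, let $P_+QP_-$ be continuous at
$0$, and let $P_-QP_+$ be continuous at $1$. If
$|\omega_0(z)|+|\omega_1(z)|\ne0$, then~\eqref{eq:apriori} holds for some
$K,t_0>0$.
\end{proposition}

\begin{proof}
Let $y\in\dom(L)$ be such that $f:=(L-\la)y$ is essentially bounded. Then
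\begin{equation}\label{eq:y}
    y'=iB(\la-Q)y+iBf.
\end{equation}
Below $t$ is large. All constants $K$, and all terms $O(\cdot)$ and
$o(\cdot)$ as $t\to\infty$, are independent of $x$, $y$ and $f$.

\textbf{(i)} \emph{The substitution.} Put
$Q_0:=P_+Q(0)P_-+P_-Q(1)P_+$. Let $S$ be the constant matrix with entries
\begin{equation}\label{eq:S}
    S_{kj}:=\frac{b_k\,q_{kj}(0)}{b_k-b_j}, \qquad
    S_{jk}:=\frac{b_j\,q_{jk}(1)}{b_j-b_k}, \qquad
    j\in J_-,\ k\in J_+,
\end{equation}
and with all other entries zero. Then $BS-SB=BQ_0$. Hence the matrix
$H:=I+\la^{-1}S$, which is invertible for large $t$, satisfies
$\la BH=\la HB+BQ_0$. Substituting $y=Hu$ in~\eqref{eq:y}, we get
\begin{equation}\label{eq:u}
    u'=i\la Bu+Vu+iH^{-1}Bf, \qquad V:=iH^{-1}B(Q_0-QH).
\end{equation}
Introduce the summable functions, independent of $t$,
\begin{equation*}
    w:=1+|Q|, \qquad p_\pm:=|P_\pm(Q-Q_0)P_\mp|.
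\end{equation*}
By the continuity assumption,
\begin{equation}\label{eq:p}
    p_+(s)\to0 \ \text{ as } s\to0, \qquad
    p_-(s)\to0 \ \text{ as } s\to1.
\end{equation}
Since $H^{\pm1}=I+O(t^{-1})$, we have $|V-iB(Q_0-Q)|\le Kt^{-1}w$. As $B$
commutes with $P_\pm$, it follows that
\begin{equation}\label{eq:V}
    |V|\le Kw, \qquad |P_\pm VP_\mp|\le K(p_\pm+t^{-1}w).
\end{equation}

\textbf{(ii)} \emph{Gronwall's inequality.} By~\eqref{eq:u}, the
functions $u_\pm:=P_\pm u$ satisfy
\begin{equation*}
    u_\pm'=i\la Bu_\pm+P_\pm Vu_\pm+r_\pm, \qquad
    r_\pm:=P_\pm\bigl(VP_\mp u+iH^{-1}Bf\bigr),
\end{equation*}
and~\eqref{eq:V} gives
\begin{equation}\label{eq:r}
    |r_\pm|\le K(p_\pm+t^{-1}w)\|u\|_\infty+K\|f\|_\infty.
\end{equation}
Integrate the equation for $u_-$ from the left endpoint:
\begin{equation*}
    u_-(x)=e^{i\la Bx}u_-(0)
    +\int_0^x e^{i\la B(x-s)}\bigl(P_-Vu_-+r_-\bigr)(s)\,ds.
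\end{equation*}
We have $|e^{i\la Bx}P_-|\le e^{-\kappa tx}$ for $x\ge0$. Therefore
$\varphi(x):=e^{\kappa tx}|u_-(x)|$ obeys
\begin{equation*}
    \varphi(x)\le|u_-(0)|+\int_0^x e^{\kappa ts}|r_-(s)|\,ds
    +K\int_0^x w(s)\varphi(s)\,ds.
\end{equation*}
Now~(A) and~\eqref{eq:r} yield
\begin{equation}\label{eq:u-}
    |u_-(x)|\le K\Bigl(e^{-\kappa tx}|u_-(0)|
    +E_t[p_-+t^{-1}w](x)\,\|u\|_\infty+t^{-1}\|f\|_\infty\Bigr).
\end{equation}
Since $|e^{-i\la Bx}P_+|\le e^{-\kappa tx}$ for $x\ge0$, the same
argument applies to $u_+(1-x)$ and yields
\begin{equation}\label{eq:u+}
    |u_+(x)|\le K\Bigl(e^{-\kappa t(1-x)}|u_+(1)|
    +E_t[p_++t^{-1}w](x)\,\|u\|_\infty+t^{-1}\|f\|_\infty\Bigr).
\end{equation}

Collect the boundary values of $u$ into two vectors, each an orthogonal
sum:
\begin{equation*}
    \xi:=u_-(0)+u_+(1), \qquad \eta:=u_+(0)+u_-(1).
\end{equation*}
We use~\eqref{eq:u-} and~\eqref{eq:u+} twice. First we take the supremum
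over $x$. By Lemma~\ref{lem:kernel}(i),
\begin{equation}\label{eq:sup}
    \|u\|_\infty\le K|\xi|+o(1)\|u\|_\infty+Kt^{-1}\|f\|_\infty.
\end{equation}
Next we put $x=1$ in~\eqref{eq:u-} and $x=0$ in~\eqref{eq:u+}. By
Lemma~\ref{lem:kernel} and~\eqref{eq:p}, each of $e^{-\kappa t}$,
$E_t[p_-](1)$, $E_t[p_+](0)$ and $t^{-1}E_t[w]$ is $o(t^{-1})$. Hence
\begin{equation}\label{eq:eta}
    |\eta|\le o(t^{-1})\|u\|_\infty+Kt^{-1}\|f\|_\infty.
\end{equation}

\textbf{(iii)} \emph{The boundary conditions.} We have
$u(0)=P_-\xi+P_+\eta$ and $u(1)=P_+\xi+P_-\eta$. Thus~\eqref{eq:bc} reads
\begin{equation}\label{eq:M}
    M\xi=-(CHP_++DHP_-)\eta, \qquad M:=CHP_-+DHP_+.
\end{equation}
The columns of $M$ with numbers $j\in J_-$ and $k\in J_+$ are,
respectively,
\begin{equation*}
    c_j+\frac1\la\sum_{l\in J_+}S_{lj}\,c_l
    \qquad\text{and}\qquad
    d_k+\frac1\la\sum_{l\in J_-}S_{lk}\,d_l.
\end{equation*}
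The determinant is linear in each column. So, by~\eqref{eq:omega0},
\eqref{eq:omega1} and~\eqref{eq:S},
\begin{align*}
    \det M&=\det T+\frac1\la\sum_{j\in J_-}\sum_{k\in J_+}
    \bigl(S_{kj}\det T^{c_j\to c_k}+S_{jk}\det T^{d_k\to d_j}\bigr)
    +O(t^{-2})\\
    &=\omega_0(z)+\frac{\omega_1(z)}{\la}+O(t^{-2}).
\end{align*}
At least one of $\omega_0(z)$, $\omega_1(z)$ is non-zero, so
$|\det M|\ge(Kt)^{-1}$ for large $t$. The entries of $M$ are bounded, and
Cramer's rule gives $|M^{-1}|\le Kt$. From~\eqref{eq:M}
and~\eqref{eq:eta} we obtain
\begin{equation}\label{eq:xi}
    |\xi|\le Kt|\eta|\le o(1)\|u\|_\infty+K\|f\|_\infty.
\end{equation}
Together with~\eqref{eq:sup} this gives
$\|u\|_\infty\le o(1)\|u\|_\infty+K\|f\|_\infty$. The function $u$ is
continuous, so $\|u\|_\infty$ is finite, and for large $t$ the first term
on the right can be absorbed. Thus
$\|y\|_\infty\le|H|\,\|u\|_\infty\le K\|f\|_\infty$.
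\end{proof}

\section{Explicit conditions of completeness}\label{sec:completeness}

It remains to combine the two propositions.

\begin{theorem}[{Lunyov and Malamud~\cite[Theorem 4.1]{LunMal15}}]
\label{th:main}
Let $Q\in L^1([0,1];\bC^{n\times n})$, and let every entry $q_{jk}$ with
$b_j\ne b_k$ be continuous at $0$ and at $1$. Suppose that admissible
numbers $z_1,z_2,z_3$ can be chosen so that

(a) the triangle with vertices $z_1,z_2,z_3$ contains $0$ in its
interior;

(b) $|\omega_0(z_m)|+|\omega_1(z_m)|\ne0$ for $m\in\{1,2,3\}$.

\noindent Then the root functions of the
BVP~\eqref{eq:system}--\eqref{eq:bc} form a complete and minimal system
in $L^2([0,1];\bC^n)$.
\end{theorem}

\begin{proof}
Let $z\in\{z_1,z_2,z_3\}$. If $j\in J_-$ and $k\in J_+$, then
$b_j\ne b_k$. Hence $P_+QP_-$ and $P_-QP_+$ are continuous at the
endpoints. By~(b) and Proposition~\ref{prop:apriori},
estimate~\eqref{eq:apriori} holds for $z$. By~(a),
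Proposition~\ref{prop:general} applies and gives the assertion.
\end{proof}

\begin{remark}
The proof uses less continuity than the theorem assumes. For a given
$z_m$, it needs only the entries of $Q$ that occur
in~\eqref{eq:omega1} to be continuous, each at the endpoint where it is
evaluated.

If $\omega_0(z_m)\ne0$, no continuity is needed on that ray. Indeed,
repeat the proof of Proposition~\ref{prop:apriori} with $S=Q_0=0$.
Property~\eqref{eq:p} may fail, but Lemma~\ref{lem:kernel}(i) still
gives~\eqref{eq:sup}, and it gives~\eqref{eq:eta} with $o(1)$ in place of
$o(t^{-1})$. Now $M=T$ is a fixed invertible matrix, so
$|\xi|\le K|\eta|$, and the final bound in~\eqref{eq:xi} remains true. In
particular, the same argument proves the theorem of Malamud and
Oridoroga~\cite[Theorem 1.2]{MalOri12} on weakly regular boundary
conditions with an arbitrary summable potential.
\end{remark}

\end{document}
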